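\documentclass{elsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\p}{\varphi}
\newcommand{\s}{\psi}
\newcommand{\lev}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}

\title{Size homotopy groups and two-sided estimates for the natural pseudo-distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The natural pseudo-distance measures how close two functions can be brought, in the $L_\infty$-norm, by a homeomorphism between their domains. Persistent topological invariants bound it from below. This paper proves that in dimensions two and three they also bound it from above. For continuous $\br^k$-valued functions on closed orientable surfaces, the natural pseudo-distance is at most $Ck^2$ times the interleaving distance between size groupoids, a base-point-free form of size homotopy groups. The constant $C$ depends neither on the functions nor on the surfaces. For continuous real-valued functions on closed orientable $3$-manifolds with torsion-free fundamental group, the natural pseudo-distance and a two-sided version of the persistent homotopy type distance define the same topology. The estimate is Lipschitz at Morse functions and H\"older at Lipschitz functions. This second result fails in the presence of torsion and in dimension four.
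\end{abstract}

\end{frontmatter}

\section{Introduction}

In Size Theory a shape is described by a {\em size pair} $(M,\p)$, consisting of a space $M$ and a continuous {\em measuring function} $\p:M\to\br^k$. Two size pairs $(M,\p)$ and $(N,\s)$ are compared by the {\em natural pseudo-distance}
$$\delta(\p,\s)=\inf_h\max_{x\in M}\|\p(x)-\s(h(x))\|,$$
where $h$ ranges over the homeomorphisms from $M$ to $N$ and $\|\cdot\|$ is the $\max$-norm. When $\p$ and $\s$ parametrize two surfaces in space, this is their Fr\'echet distance. The difficulty with $\delta$ is that it is an infimum over all homeomorphisms, and one would like to recover it from invariants attached to each size pair separately.

Three kinds of earlier results are relevant here. The first restricts the values that $\delta$ can take for smooth functions \cite{DF04,DF07}. The second rewrites $\delta$, for simple Morse functions on surfaces, as an infimum over sequences of edits of Reeb graphs \cite{DL}. The third provides lower bounds. In particular, d'Amico, Frosini and Landi \cite{DFL} proved that the matching distance is the largest lower bound that size functions can give. They ended their paper by asking whether the bound coming from the size homotopy groups of Frosini and Mulazzani \cite{FM} could be improved in a similar way.

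The optimality proved in \cite{DFL} means that the bound is attained by {\em some} shapes with the given size functions. For the shapes one actually has, the bound may vanish while $\delta$ is large. The aim of this paper is to obtain estimates that hold in both directions for {\em every} pair of shapes.

To this end we assemble the size homotopy groups of $(\p,-\p)$ into a {\em size groupoid}, and compare size groupoids by an interleaving distance $d_I$. Our first main result (Th.~\ref{surf}) is that
$$d_I(\p,\s)\le\delta(\p,\s)\le Ck^2\,d_I(\p,\s)$$
for all continuous $\br^k$-valued functions on closed orientable surfaces, with $C$ an absolute constant. Thus, on surfaces, size homotopy groups determine the natural pseudo-distance up to a bounded factor.

Our second main result (Th.~\ref{three}) concerns real-valued functions on closed orientable $3$-manifolds with torsion-free fundamental group, such as the $3$-sphere and the $3$-torus. Here we use the persistent homotopy type distance $d_{HT}\le\delta$ of \cite{FLM}, again applied to $(\p,-\p)$. We prove that $d_{HT}$ and $\delta$ define the same topology on all continuous functions. If $\s$ is a Morse function whose regular level surfaces have total genus at most $g$, then $\delta\le C(1+g)\,d_{HT}$. If $\s$ is Lipschitz, then $\delta=O(d_{HT}^{1/4})$ as $d_{HT}\to0$. In both cases $\p$ need only be continuous.

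The plan of the paper is the following. Size groupoids are introduced in Section~2, and the two distances in Section~3. Section~4 proves the theorem on surfaces. Section~5 shows how to transfer a surface from one $3$-manifold to another, and Section~6 deduces the theorem on $3$-manifolds. Section~7 relates the results to earlier work, and Section~8 states what remains open.

\section{Size groupoids}

From now on $M$ and $N$ are closed, connected, orientable manifolds. In dimensions two and three we fix smooth structures on them. Measuring functions are only assumed to be continuous.

The {\em size} of a subset of $M$ is the diameter of its image under $\p$, and similarly for $N$ and $\s$. A {\em box} $B\subseteq\br^k$ is a product of compact intervals, possibly reduced to points. We write $B^r$ for its closed $r$-neighborhood and $M\lev B$ for $\p^{-1}(B)$.

\begin{defn}{\rm (Size groupoid)}
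The {\em size groupoid} of $(M,\p)$ is the family of the fundamental groupoids $\Pi_\p(B)$ of the sets $M\lev B$, together with the functors $\Pi_\p(B)\to\Pi_\p(B')$ induced by the inclusions $B\subseteq B'$.
\end{defn}

\begin{rem}{\em
The sets $M\lev B$ are lower level sets of the function $(\p,-\p)$. The images of the maps $\pi_1(M\lev B,x)\to\pi_1(M\lev{B'},x)$ are therefore its first size homotopy groups, in the sense of \cite{FM}. Both signs are needed. For instance, the fundamental groupoids of the lower level sets of the height function on a round $2$-sphere do not detect its maximum value.}
\end{rem}

\section{Interleaving distance}

Size groupoids do not come with cornerpoints. We compare them by interleavings, which for ordinary persistence give the same distance as optimal matchings \cite{CCGGO,Le}.

\begin{defn}{\rm (Interleaving distance)}
For $\epsilon>0$, an {\em $\epsilon$-interleaving} consists of functors
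$$\alpha:\Pi_\p(B)\to\Pi_\s(B^\epsilon),\qquad \beta:\Pi_\s(B)\to\Pi_\p(B^\epsilon),$$
and of natural isomorphisms from the functors induced by $B\subseteq B^{2\epsilon}$ to $\beta\alpha$ and to $\alpha\beta$. These data are given for every box $B$ and must commute with inclusions of boxes. The infimum of the numbers $\epsilon$ for which they exist is denoted by $d_I(\p,\s)$.
\end{defn}

The next definition is the one in \cite{FLM}, applied to $(\p,-\p)$ and $(\s,-\s)$.

\begin{defn}{\rm (Homotopy type distance)}
An {\em $\epsilon$-equivalence} consists of maps $F:M\to N$ and $G:N\to M$, a homotopy $H_t$ from the identity to $GF$, and a homotopy $H'_t$ from the identity to $FG$, such that everywhere
$$\|\s F-\p\|<\epsilon,\quad \|\p G-\s\|<\epsilon,\quad \|\p H_t-\p\|<2\epsilon,\quad \|\s H'_t-\s\|<2\epsilon.$$
The infimum of the numbers $\epsilon$ for which one exists is denoted by $d_{HT}(\p,\s)$.
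\end{defn}

Since the inequalities are strict, we may take $F$ to be smooth. We orient $M$ and $N$ so that $F$ has degree $1$. Interleavings and equivalences can be composed, so $d_I$ and $d_{HT}$ satisfy the triangle inequality.

\begin{prop}{\rm (Stability)}\label{stab}
We have $d_I\le d_{HT}\le\delta$.
\end{prop}

\begin{pf}
A homeomorphism $h$ with $\|\s h-\p\|<\epsilon$ and its inverse form an $\epsilon$-equivalence. An $\epsilon$-equivalence induces an $\epsilon$-interleaving.
\qed\end{pf}

On surfaces the second implication can essentially be reversed.

\begin{lem}{\rm (Realization of interleavings)}\label{real}
Let $M$ and $N$ be surfaces with $\epsilon$-interleaved size groupoids. Then either $\delta(\p,\s)\le8\epsilon$, or there is a $2\epsilon$-equivalence.
\end{lem}

\begin{pf}
Taking a large box shows that $\pi_1M\cong\pi_1N$, so $M$ and $N$ are homeomorphic. Every value of either function is within $\epsilon$ of a value of the other. Hence, if $M$ or $N$ has size at most $7\epsilon$, every homeomorphism has cost at most $8\epsilon$. Assume that both sizes exceed $7\epsilon$.

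Triangulate both surfaces with simplices of size less than $\epsilon$. For a simplex $\sigma$ of $M$, let $B_\sigma$ be the smallest box containing $\p(\sigma)$. Set $F(v)=\alpha(v)$ on vertices, and map each edge $e$ to a representative of $\alpha(e)$ in $N\lev{B_e^\epsilon}$. By functoriality, $F$ extends over each triangle $\sigma$ with values in $N\lev{B_\sigma^\epsilon}$. Thus $\|\s F-\p\|<2\epsilon$. Construct $G$ from $\beta$ in the same way.

For $y\in N$, let $s_y$ be a segment from a vertex of the smallest simplex containing $y$ to $y$, and put $\nu_y=\beta(s_y)^{-1}\cdot G(s_y)$. Let $\gamma$ be a path in $N\lev B$ from $y$ to $y'$. Then $s_y\gamma s_{y'}^{-1}$ is homotopic to an edge path within the simplices that meet $\gamma$. Since $\beta$ and $G$ agree on edge paths,
$$\beta(\gamma)\cdot\nu_{y'}\simeq\nu_y\cdot G(\gamma)\quad\mbox{in }M\lev{B^{2\epsilon}}.$$
For a vertex $v$ of $M$, let $\tau_v$ be the path from $v$ to $\beta\alpha(v)$ given by the interleaving. Taking $\gamma=F(e)$ shows that the paths $\tau_v\cdot\nu_{F(v)}$ extend, over each edge $e$, to a homotopy from the identity to $GF$ inside $M\lev{B_e^{3\epsilon}}$.

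For a triangle $\sigma$ we now have a map from $\partial(\sigma\times[0,1])$ to $M\lev{B_\sigma^{3\epsilon}}$. A small neighborhood of this set has size less than $7\epsilon$. It is a proper open subset of a closed surface, so its $\pi_2$ vanishes. The homotopy therefore extends over $\sigma$, changing $\p$ by less than $4\epsilon$. The homotopy on $N$ is obtained symmetrically.
\qed\end{pf}

\section{The interleaving distance and the natural pseudo-distance on surfaces}

In this section we prove the following result.

\begin{thm}{\rm (Converse Stability Theorem for surfaces)}\label{surf}
There is an absolute constant $C$ such that, for all closed connected orientable surfaces $M$, $N$ and all continuous $\p:M\to\br^k$, $\s:N\to\br^k$,
$$d_I(\p,\s)\le\delta(\p,\s)\le Ck^2\,d_I(\p,\s).$$
\end{thm}

We first describe the idea. The map $F$ of an equivalence is homotopic to a homeomorphism, but the homotopy may change the values of $\s$ a great deal. To prevent this, we alter $F$ so that each point of a coarse net has a single preimage (Lemma~\ref{point}). We then puncture both surfaces. The punctured surfaces have ideal triangulations with triangles of bounded size (Lemma~\ref{tri}). Straightening the image of one triangulation, in a metric for which the other is geodesic, gives the required homeomorphism.

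By Prop.~\ref{stab}, Lemma~\ref{real} and rescaling, it suffices to show that a $1$-equivalence implies $\delta=O(k^2)$. We fix one for the rest of this section. We may assume that $M$ and $N$ have size greater than $1000$, since otherwise every homeomorphism has cost at most $1001$.

On either surface, let $\rho(x,x')$ be the infimum of the sizes of the paths from $x$ to $x'$. This is a continuous pseudo-metric. Its open balls $O(x,r)$ are connected and have size at most $2r$. The maps $F$ and $G$ increase $\rho$ by at most $2$, and the tracks of $H$ and $H'$ have size less than $4$. In particular,
\begin{equation}\label{coarse}
\rho(x,x')\le\rho(F(x),F(x'))+10.
\end{equation}

We shall use three classical facts about simple closed curves in an orientable surface \cite{Ep}. A null-homotopic one bounds a disk. An essential one is not a proper power. Two disjoint, essential, homotopic ones bound an annulus.

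\begin{lem}{\rm (Single preimage)}\label{point}
For every $y\in N$ there are a point $p\in O(y,20)$, a compact set $K\supseteq F^{-1}(p)$ and a map $F':M\to N$, equal to $F$ outside $K$, with the following properties:
\begin{enumerate}
\item $F(K)\cup F'(K)\subseteq O(y,80)$;
\item $F'^{-1}(p)$ is a single point, near which $F'$ is a homeomorphism.
\end{enumerate}
\end{lem}

\begin{pf}
Put $V_i=O(y,10i)$ and $U_i=O(G(y),10i)$. For $i\le9$ these are proper subsets. Applying $F$, $G$ or $F^{-1}$, or following a track, raises the index by at most one. Moreover, $F^{-1}(y)\subseteq U_1$. Any map that equals $F$ outside a compact set $K$ and satisfies (1) has degree $1$, because it coincides with $F$ over the complement of $V_8$.

\underline{Case 1}: every simple closed curve in $V_2$ is null-homotopic in $V_6$. Then so is every loop in $V_2$. Using $G$ and $H$, every loop in $U_1$ is null-homotopic in $U_7$.

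Choose a compact connected subsurface of $U_1$ with $F^{-1}(y)$ in its interior. Each of its boundary circles bounds a disk in $U_7$. One of these disks contains the subsurface, for otherwise $U_7$ would contain a closed surface. Call this disk $K$. Since $\partial K\subseteq U_1$, we have $F(\partial K)\subseteq V_2$. The same argument gives a disk $D\subseteq V_6$ with $F(\partial K)\cup\{y\}$ in its interior.

Replacing $F|_K$ by any extension of $F|_{\partial K}$ into $D$ gives a map satisfying (1), hence of degree $1$. Therefore $F|_{\partial K}$ winds once around $y$ in $D$. We can then choose the extension so that (2) holds with $p=y$.

\underline{Case 2}: some simple closed curve $c\subseteq V_2$ is essential in $V_6$. We may assume that $F$ is transverse to $c$. Choose a collar $R=c\times[-1,1]\subseteq V_2$ whose preimage is a union of collars of the circles $c_i$ forming $F^{-1}(c)$.

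If $c_i\to c$ has degree $n_i$, then $c_i$ is homotopic to $G(c)^{n_i}$ in $U_4$. When $n_i=0$, it bounds a disk in $U_4$. When $n_i\ne0$, it is essential in $U_4$, because $\pi_1V_6$ is free; being simple, it has $n_i=\pm1$. The essential circles are thus parallel in $U_4$, and there is at least one since $\deg F=1$.

Let $K$ be the union of $F^{-1}(R)$, the disks just found, and the annuli between essential circles. It consists of one annulus and some disks, and $F(\partial K)\subseteq\partial R$. On each disk, extend $F|_{\partial K}$ into $\partial R$.

The two boundary circles of the annulus map to the same generator of $\pi_1R$, since $c$ is not conjugate to its inverse in $\pi_1V_6$. They map to different components of $\partial R$. Otherwise we could extend into $\partial R$ here as well, obtaining a map of degree $1$ that misses $c$. Hence we can use an extension of the form $(z,t)\mapsto(g_t(z),t)$, with $g_t$ a fixed homeomorphism for $t$ near $0$. Any $p\in c$ now satisfies (2).
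\qed\end{pf}

An {\em ideal triangulation} of $(M,Q)$ is a cell decomposition of $M$ with vertex set $Q$ in which every face has three sides. Sides and corners may be identified.

\begin{lem}{\rm (Small triangles)}\label{tri}
Let $Q\subseteq M$ be a finite set with at least three points, such that the balls $O(q,r)$, $q\in Q$, cover $M$. Then $(M,Q)$ has an ideal triangulation whose closed triangles have size $O(k^2r)$.
\end{lem}

\begin{pf}
Take an ordinary triangulation with $Q$ among its vertices and triangles of size less than $r$. Each vertex $v$ is joined to $Q$ by an edge path $\gamma_v$ of size less than $3r$.

Put $L=7r$. For $j=0,\ldots,k$, delete from $\br^k$ the points having some coordinate in $[jL,(j+1)L)+(k+1)L\bz$. What remains is a union of cubes of side $kL$, at mutual distance at least $L$. Every point of $\br^k$ survives for some $j$. Let $\Gamma_j$ be the union of the paths $\gamma_v$ for which $\p(v)$ survives for $j$. Paths coming from different cubes are disjoint, so each component of $\Gamma_j$ has size at most $(k+1)L$. Each component meets $Q$.

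We grow a forest rooted at $Q$ in $k+1$ rounds. In round $j$ we add, for as long as possible, an edge of $\Gamma_j$ joining the forest to a new vertex. At the end the forest contains every vertex. A vertex added in round $j$ is joined to the previous forest inside one component of $\Gamma_j$. Hence every tree has size at most $2(k+1)^2L$.

Contract each tree to its root inside a thin disk neighborhood. We obtain a cell decomposition of $M$ with vertex set $Q$, whose faces have at most three sides and size $O(k^2r)$.

If a face has fewer than three sides, delete one of its edges and merge it with the face on the other side. This gives a cell decomposition again: the exceptional configurations, a bigon glued to itself and two monogons glued together, have fewer than three vertices. The new face has at most three sides, so the process ends with an ideal triangulation. Each final triangle is a connected union of the earlier closed faces, each of which contains one of its three corners. Its size is therefore $O(k^2r)$.
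\qed\end{pf}

\noindent{\bf Proof of Th.~\ref{surf}.}
Choose a maximal set of points $y_i\in N$ at mutual $\rho$-distance at least $200$. It is finite. It has at least three points, because $N$ is connected and has size greater than $1000$.

The balls $O(y_i,80)$ are disjoint, so the changes of Lemma~\ref{point} can be made at all the $y_i$ at once. We obtain a map $F'$ with $\|\s F'-\p\|\le161$, and finite sets $P=\{p_i\}$, $Q=\{q_i\}$ with $F'^{-1}(p_i)=\{q_i\}$. By maximality and (\ref{coarse}), Lemma~\ref{tri} applies to both sets with $r=300$. Let $\mathcal A$ and $\mathcal B$ be the resulting ideal triangulations of $(M,Q)$ and $(N,P)$. Their triangles have size at most $s=O(k^2)$.

The map $F':M-Q\to N-P$ is proper and has degree $1$, so it is surjective on $\pi_1$. The two groups are free of the same finite rank, so it is an isomorphism on $\pi_1$. It is also a homeomorphism near the punctures. By Nielsen's theorem \cite[Th.~13.1]{He}, it is properly homotopic to a homeomorphism $h$.

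Give $N-P$ a complete hyperbolic metric in which the edges of $\mathcal B$ are geodesics, by gluing ideal triangles without shear. After an isotopy we may assume that $h$ maps every edge of $\mathcal A$ to a geodesic (cf. \cite[Ch.~1--2]{FaMa}). Extend $h$ over the punctures. In what follows, edges and triangles include their vertices.

Let $a$ be an edge of $\mathcal A$. We claim that every point of $h(a)$ lies in a triangle of $\mathcal B$ that meets $F'(a)$. If $h(a)$ is an edge of $\mathcal B$, this holds because the two arcs have the same endpoints. Otherwise, lift them to arcs in the hyperbolic plane with the same ideal endpoints. Every triangle traversed by the geodesic has a side separating those endpoints, and the other arc must meet that side. This proves the claim.

Now let $x$ lie in a triangle $\Delta$ of $\mathcal A$. A triangle of $\mathcal B$ containing $h(x)$ also contains a puncture, so it meets $h(a)$ for some side $a$ of $\Delta$. By the claim, there is $x'\in a$ with $\|\s(h(x))-\s(F'(x'))\|\le2s$. Therefore
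$$\|\s(h(x))-\p(x)\|\le3s+161=O(k^2).$$
This completes the proof.\qed

\section{Construction of corresponding surfaces in $3$-manifolds}

In this section and the next, $M$ and $N$ have dimension three and $k=1$. We fix a $1$-equivalence.

The argument is longer, so we outline it first. We take a surface $S$ in a slab of $N$ that remains $\pi_1$-injective in a somewhat thicker slab. We then change $F$ until the preimage of $S$ is a copy of $S$. The moves are classical: compressions, removal of parallel components, and tubing. The difficulty is that their number is unbounded, whereas each use of the equivalence thickens the slab. We therefore arrange the moves in three steps, each of which thickens the slab by only a bounded amount.

\begin{lem}{\rm (Lifting)}\label{lift}
There is an absolute constant $c\ge1$ with the following property. Let $(P,P_0)$ be a finite simplicial pair, and let $u:P\to N$ and $v_0:P_0\to M$ satisfy $Fv_0=u|_{P_0}$. Then $v_0$ extends to a map $v:P\to M$ such that $Fv$ is homotopic to $u$ relative to $P_0$, by a homotopy whose tracks have size less than $c$.
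\end{lem}

\begin{pf}
After a fine subdivision, extending a homotopy simplex by simplex increases the size of its tracks arbitrarily little. Use $H_tv_0$ in this way to deform $Gu$ to an extension $v_1$ of $v_0$. Then $Fv_1\simeq FGu\simeq u$. On $P_0$ this homotopy is a loop $\omega$ of maps, which depends only on $v_0$.

Deform $u$ to a map $u'$ by an extension of $\omega$, and apply the preceding construction to $u'$. We obtain $v$ and a homotopy $Fv\simeq u'\simeq u$ whose restriction to $P_0$ is $\omega\cdot\omega^{-1}$. Contracting this loop within its own tracks, and extending once more, makes the homotopy relative to $P_0$. Only a bounded number of tracks of $FH$ and $H'$ have been concatenated.
\qed\end{pf}

Fix an open interval $I$, let $I_i$ be its $ic$-neighborhood, and now write
$$V_i=\s^{-1}(I_i),\qquad X_i=F^{-1}(V_i).$$
Lemma~\ref{lift} has the following consequences.
\begin{enumerate}
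\item[(A)] For $x,x'\in X_i$, every path in $V_i$ from $F(x)$ to $F(x')$ is homotopic in $V_{i+1}$ to the image of a path in $X_{i+1}$ from $x$ to $x'$.
\item[(B)] A loop in $X_i$ whose image is null-homotopic in $V_i$ is null-homotopic in $X_{i+1}$.
\end{enumerate}

Let $S\subseteq V_0$ be a closed oriented surface, possibly disconnected, to which $F$ is transverse. {\em We assume that every component of $S$ is $\pi_1$-injective in $V_{11}$.} Spheres are allowed. In order to ignore $\pi_2$, we use maps that are undefined at finitely many points.

\begin{defn}{\rm (Modification)}
A {\em modification of depth $i$} is a map $f:M-Z\to N$, with $Z\subseteq X_i$ finite, such that:
\begin{enumerate}
\item $f(X_i-Z)\subseteq V_i$, and $f=F$ outside a compact subset of $X_i$;
\item for $x\in X_i-Z$ there are paths $\lambda_x$ in $V_i$ from $F(x)$ to $f(x)$, constant outside that compact set, such that $F(\gamma)\cdot\lambda_{x'}\simeq\lambda_x\cdot f(\gamma)$ in $V_i$ for every path $\gamma$ in $X_i-Z$ from $x$ to $x'$;
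\item $\Sigma=f^{-1}(S)$ is a closed surface, along which $f$ is transverse to $S$.
\end{enumerate}
\end{defn}

Such a map is also a modification of every greater depth. It satisfies (A) and (B) for all indices from $i$ on, and induces the same map $\pi_1M\to\pi_1N$ as $F$. Paths and disks will always be moved off $Z$.

Condition (2) survives any change made inside a ball of $X_i$ with values in $V_i$, because a punctured ball is simply connected. Also, a map from a $2$-sphere to $V_i-S$ always extends radially over the ball minus its center. This is how points of $Z$ arise.

Let $V$ be a component of $V_m$ that meets $V_{m-1}$, and let $\widetilde V$ be its universal cover. Let $\widehat X\to F^{-1}(V)$ be the pull-back of this cover by $F$. By (2), a modification of depth $m$ lifts to an equivariant map from $\widehat X$, minus a discrete set, to $\widetilde V$.

The {\em dual graph} of a two-sided surface has an edge for each component of the surface and a vertex for each complementary region. Although $\widehat X$ need not be simply connected, its dual graph behaves as if it were.

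\begin{lem}{\rm (Dual tree)}\label{tree}
One component $Y$ of $\widehat X$ contains all the points lying above $X_{m-1}$. If $f$ is a modification of depth $m-3$, the dual graph of the preimage of $\Sigma$ in $Y$ is a tree.
\end{lem}

\begin{pf}
The lift $\widehat X\to\widetilde V$ of $F$ is proper and has degree $1$. Hence some component $Y$ has non-zero degree and maps onto $\widetilde V$. By (A), two points above $X_{m-1}$ with the same image in $\widetilde V$ lie in the same component. This proves the first statement. In particular, $Y$ is invariant under $\pi_1V$.

Let $\hat\gamma$ be a loop in $Y$, with projection $\gamma$. Then $F\gamma$ extends to a map $u$ from a disk $D$ to $V$. Triangulate $D$ so finely that each triangle meeting $u^{-1}(V_{m-2})$ lies in $u^{-1}(V_{m-1})$. Let $P$ be the union of these triangles and $\partial D$.

By Lemma~\ref{lift}, $\gamma$ extends to $v:P\to X_m$, with $Fv\simeq u$ in $V$ relative to $\partial D$. Therefore $\hat\gamma$ extends to a lift $P\to\widehat X$ of $v$. Subtract from $\hat\gamma$ the boundaries of the lifted triangles. The resulting cycle is carried by edges that $u$ maps outside $V_{m-2}$, and that $v$ consequently maps outside $X_{m-3}$. So it misses the preimage of $\Sigma$.

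Thus every loop in $Y$ has intersection number zero with every component of that preimage. Each component therefore separates $Y$.
\qed\end{pf}

\begin{prop}{\rm (Splitting)}\label{split}
There is a modification $f$ of depth $6$ for which $f:\Sigma\to S$ is an orientation-preserving homeomorphism.
\end{prop}

\begin{pf}
We start with $f=F$, and orient $\Sigma$ by pulling back the co-orientation of $S$. The part of $\Sigma$ lying over each component $S_j$ of $S$ has total degree $1$. All our moves will preserve this.

\underline{Step 1: compressions.} By (B), the following holds initially:
\begin{quote}
$(*)$ every loop in $\Sigma$ whose image is null-homotopic in $S$ is null-homotopic in $X_1$.
\end{quote}
If some component of $\Sigma$ is not $\pi_1$-injective in $X_1$, the Loop Theorem gives a compressing disk for $\Sigma$ in $X_1$. The image of its boundary is null-homotopic in $V_1$, hence in $S$. We change $f$ in a ball around the disk so that $\Sigma$ is compressed. The two new disks are mapped into $S$ by parallel null-homotopies, their collars are mapped to the collar of $S$, and the three remaining balls are filled radially.

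Every loop in the new surface can be pushed off the two disks, so $(*)$ persists. After finitely many compressions, the components of $\Sigma$ are $\pi_1$-injective in $X_1$. By $(*)$, they then map $\pi_1$-injectively into $S$. We now have a modification of depth $1$. Call a component of $\Sigma$ {\em principal} if it is not a sphere.

\underline{Step 2: parallel components.} Suppose that two principal components $\Sigma_1$, $\Sigma_2$ lie over the same $S_j$. By (A), they are joined by a path $b$ in $X_2$ whose image is homotopic in $V_2$, relative to its ends, into $S_j$. The groups $\pi_1\Sigma_1$ and $b\,\pi_1\Sigma_2\,b^{-1}$ map to finite-index subgroups of $\pi_1S_j$. By (B), they have in $\pi_1X_3$ a common subgroup $\Gamma$, of finite index in both.

We fix $b$ and $\Gamma$ now, for all such pairs. The moves of this step have depth $3$. They do not change $f$ near the surviving principal components, nor the classes in $V_3$ of the images of paths between them. So $b$ and $\Gamma$ remain available for as long as $\Sigma_1$ and $\Sigma_2$ survive.

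Consider the dual trees of the preimages of $\Sigma$ and $S$ in the universal covers of the relevant components of $X_3$ and $V_3$. The map $f$ induces a map between them taking edges to edges. A lift of $b$ joins two distinct edges that are fixed by $\Gamma$ and have the same image. The segment spanned by these edges is fixed by $\Gamma$, and its image must backtrack. So there are adjacent edges $e\ne e'$, fixed by $\Gamma$, with the same image. We regard them as planes in the universal cover. Their common image is a lift of a component $S_l$ of $S$.

Cut $X_3$ along $\Sigma$, and let $A$ be the component corresponding to the common vertex of $e$ and $e'$. Since $\Gamma$ is finitely generated, we may replace $A$ by a compact submanifold in whose universal cover $\Gamma$ still stabilizes both planes. Take a prime decomposition of $A$. The infinite group $\Gamma$ stabilizes no lifted sphere. Hence $e$ and $e'$ lie in one lift of a single summand $E$, which is irreducible. We regard $E^\circ$, the summand with an open ball removed, as a subset of $A$.

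The manifold $E$ is aspherical. So $H_2(\widetilde E/\Gamma;\bz_2)=\bz_2$, and each of the closed boundary components $e/\Gamma$, $e'/\Gamma$ generates it. They are therefore homologous, which forces $\widetilde E/\Gamma$ to be compact. Thus the group of a closed incompressible boundary component has finite index in $\pi_1E$. By \cite[Th.~10.5]{He}, $E$ is an interval bundle over a closed surface.

The group $\pi_1E$ preserves the pair $\{e,e'\}$, so $f$ maps it into $\pi_1S_l$. This map is injective, since it is injective on a finite-index subgroup of a torsion-free group. An orientable surface group contains no closed non-orientable surface group, so $E$ is a product. Its two ends are distinct components of $\Sigma$, because $E^\circ$ lies on the same side of both.

As $S_l$ is aspherical, the restriction of $f$ to $\partial E$ extends to a map $E\to S_l$ inducing the same path classes in $V_3$ as $f$ does. In particular, the two ends have opposite degrees. Redefine $f$ on $E^\circ$, and on thin collars beyond its two ends, to be this map pushed off $S_l$ to the side where those collars are mapped.

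In a collar of the boundary sphere of $E^\circ$, let the new map cross $S_l$ once and then rejoin the old one. Along a transversal arc this can be done in the required path class without further crossings, because the lifted endpoints lie in the same complementary region. The rest of the collar is a ball, which we fill radially.

This move replaces two principal components by one sphere. Repeating it, we reach a modification of depth $3$ with at most one principal component over each $S_j$. If $S_j$ is not a sphere, spheres contribute nothing to the degree over it. So there is exactly one principal component over $S_j$, and it has degree $1$ and induces an isomorphism on $\pi_1$.

\underline{Step 3: spheres.} Apply Lemma~\ref{tree} with $m=6$ to each component $V$ of $V_6$ that meets $S$. We get a tree $T$ and a $\pi_1V$-equivariant map from $T$ to the dual tree $T'$ of the preimage of $S$ in $\widetilde V$. Spherical edges of $T$ have trivial stabilizers. Over each non-spherical edge of $T'$ lies exactly one principal edge, with the same stabilizer.

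Suppose that $T\to T'$ is not injective on edges. Then two edges $e\ne e'$ at some vertex $w$ have the same image. At least one of them, say $e$, is spherical. We claim that $e'$ can be chosen to come from a different component of $\Sigma$ than $e$.

Indeed, suppose that $e'=ge$ with $g\ne1$. Then $g$ fixes the common image edge and preserves its two sides. Hence $g$ fixes $w$ and the principal edge $e_0$ with that image. The segment that starts at $w$ and ends with $e_0$ is fixed by $g$, so all its edges are principal. It therefore maps injectively to $T'$. Since the image of $w$ is an endpoint of the image of $e_0$, the segment consists of $e_0$ alone. We may thus replace $e'$ by $e_0$, which proves the claim.

Join $e$ to $e'$ inside the region $w$. Projecting and perturbing, we obtain an embedded arc in $X_6$ that meets $\Sigma$ only at its ends. The complementary regions in $\widetilde V$ are simply connected. So the image of the arc can be homotoped into $S$, relative to its ends, without crossing $S$. Using this homotopy, we change $f$ near the arc so that the two components of $\Sigma$ become joined by a tube.

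One of the two was a sphere, so the new component is again a sphere, or a principal component inducing an isomorphism on $\pi_1$. The new dual graph is obtained from $T$ by folding together all the translates of the pair $e,e'$. It is thus still a tree, and we can continue {\em in the same cover}.

Each move reduces the number of components of $\Sigma$. At the end $T\to T'$ is injective on edges, so exactly one component lies over each $S_j$. It maps by a homotopy equivalence of degree $1$. A homotopy supported in a collar makes this map a homeomorphism.
\qed\end{pf}

Suppose now that we are given finitely many intervals $I$ with pairwise disjoint neighborhoods $I_{11}$, and a surface as above for each. The modifications have disjoint supports and can be made together. Denote the resulting map by $f$. Let $S$, $\Sigma$, $Z$, $V_i$ and $X_i$ now stand for the unions over all the intervals.

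\begin{prop}{\rm (Correspondence of the pieces)}\label{pieces}
The map $f:M-(\Sigma\cup Z)\to N-S$ induces a bijection between components, and isomorphisms between their fundamental groups.
\end{prop}

\begin{pf}
Let $(P,P_0)$ be a finite simplicial pair of dimension at most $2$. Let $u:P\to N-S$ and $v_0:P_0\to M-(\Sigma\cup Z)$ satisfy $fv_0=u|_{P_0}$. We shall extend $v_0$ to $v:P\to M-\Sigma$ so that, on the $1$-skeleton, $fv\simeq u$ in $N-S$ relative to $P_0$. Taking $P$ to be a point, an interval and a disk, with $P_0$ its boundary, then proves the statement.

Subdivide $P$ so that every simplex meeting $u^{-1}(V_7)$ lies in $u^{-1}(V_8)$. On the subcomplex of the simplices that miss $u^{-1}(V_7)$, use Lemma~\ref{lift}. The homotopy it gives avoids $V_6$. Hence it avoids $S$, and $fv=Fv$ on this subcomplex.

The remaining simplices are mapped by $u$ into $V_8$. On those of their faces that have already been treated, $v$ takes values in $X_9$ and the homotopy takes values in $V_9$. Apply Lemma~\ref{tree} with $m=10$. Since $\Sigma\to S$ is a homeomorphism, the map between the dual trees is bijective on edges, and so it is an isomorphism. Thus the complementary regions in $Y$ correspond bijectively to those in $\widetilde V$.

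For each remaining vertex $w$, lift $u(w)$ to $\widetilde V$ and choose a point in the corresponding region of $Y$. Let $v(w)$ be its projection, and join $fv(w)$ to $u(w)$ by projecting a path in the region of $\widetilde V$.

For each remaining edge, lift its image under $u$. The paths chosen at its ends determine lifts to $Y$ of the two values of $v$. These lifts lie in the same region, so we can join them there. The regions in $\widetilde V$ are simply connected, so the homotopy extends over the edge.

Finally, $v$ maps the boundary of each remaining triangle to a loop in $X_{10}-\Sigma$ whose image is null-homotopic in $V_{10}$. By (B), this loop is null-homotopic in $X_{11}$. The components of $\Sigma$ are $\pi_1$-injective in $X_{11}$, because those of $S$ are $\pi_1$-injective in $V_{11}$. Hence the loop is null-homotopic in $X_{11}-\Sigma$, and $v$ extends over the triangle.
\qed\end{pf}

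\section{The homotopy type distance and the natural pseudo-distance on $3$-manifolds}

To apply Section~5 we need surfaces that remain $\pi_1$-injective when the slab is thickened. They are provided by minimizing the genus.

\begin{defn}{\rm (Genus at scale $\eta$)}
A {\em cut} of $\s$ in an interval $(a,b)$ is a compact $3$-dimensional submanifold $W\subseteq\{\s<b\}$, possibly empty, whose interior contains $\{\s\le a\}$. We denote by $g_\s(\eta)$ the least integer $g$ such that every interval of length $\eta$ admits a cut whose boundary has total genus at most $g$.
\end{defn}

\begin{rem}\label{finite}{\em
This number is finite for every continuous $\s$ and every $\eta>0$. Indeed, triangulate $N$ with simplices of size less than $\eta/2$. A thin regular neighborhood of the simplices meeting $\{\s\le a\}$ is a cut in $(a,a+\eta)$. The total genus of its boundary is at most a constant times the number of simplices.}
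\end{rem}

Besides the Poincar\'e conjecture, we use two rigidity theorems for compact, connected, orientable $3$-manifolds.
\begin{enumerate}
\item[(W)] A map between irreducible manifolds with non-empty boundary, which induces an isomorphism on $\pi_1$ and restricts to a homeomorphism between the boundaries, is homotopic relative to the boundary to a homeomorphism (\cite{Wa}; see \cite[Th.~13.6]{He}).
\item[(R)] Every isomorphism between the fundamental groups of closed aspherical manifolds is induced by a homeomorphism. This follows from geometrization; see \cite[Sect.~2.1]{AFW}.
\end{enumerate}

\begin{thm}{\rm (Converse Stability Theorem for $3$-manifolds)}\label{three}
There is an absolute constant $C$ with the following property. Let $M$ and $N$ be closed connected orientable $3$-manifolds with $\pi_1N$ torsion-free, and let $\p:M\to\br$ and $\s:N\to\br$ be continuous. Then, for every $\eta>0$,
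$$d_{HT}(\p,\s)<\frac{\eta}{C\,(1+g_\s(\eta))}\quad\Longrightarrow\quad\delta(\p,\s)\le6\eta.$$
\end{thm}

\begin{pf}
Take $C=44c$ and put $g=g_\s(\eta)$. After rescaling, there is a $1$-equivalence and $\eta\ge44c(1+g)$.

\underline{Choice of the surfaces.} Let the {\em weight} of a closed orientable surface be the sum of $2\,{\rm genus}-1$ over its non-spherical components. Compressing along an essential curve lowers the weight. For $a\in3\eta\bz$, consider the open intervals $J_r$ centered at $a$ with radii $\eta/2+11cr$, where $0\le r\le2g+1$. They all lie in $(a-\eta,a+\eta)$.

The least weight of the boundary of a cut in $J_r$ is a non-negative integer. It does not increase with $r$, and it is at most $2g$. So it takes the same value at some $r$ and at $r+1$. Let $W_a$ be a cut of least weight in $I=J_r$. Its boundary admits no compression in $\s^{-1}(J_{r+1})=\s^{-1}(I_{11})$. By the Loop Theorem, its components are $\pi_1$-injective there.

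Only finitely many of the surfaces $\partial W_a$ are non-empty. After a small perturbation, Prop.~\ref{split} and Prop.~\ref{pieces} apply to their union $S$.

\underline{Homeomorphisms between the pieces.} Cut $M$ along $\Sigma$ and $N$ along $S$, and let $A$, $A'$ be corresponding components. We show that the orientation-preserving homeomorphism $f:\partial A\to\partial A'$ extends to a homeomorphism $A\to A'$. We may cap spherical boundary components with balls, since the images of these balls can be adjusted afterwards by an isotopy.

Decompose $A$ and $A'$ into primes. Their closed summands are also summands of $M$ and $N$. Since $\pi_1M\cong\pi_1N$ is torsion-free, each non-trivial closed summand is aspherical or is $S^1\times S^2$.

Let $E$ be a non-trivial irreducible summand of $A$. Through $f_*$, the group $\pi_1E$ acts on the tree of the free product decomposition of $\pi_1A'$. Edge stabilizers are trivial, and every boundary subgroup fixes a vertex. Choose an equivariant map from $\widetilde E$ to this tree sending each boundary component to a vertex. The preimages of the midpoints of the edges project to a closed surface in $E$. This surface can be compressed to spheres, and then removed by irreducibility, as in the proof of Kneser's conjecture \cite[Ch.~7]{He}. Thus $\pi_1E$ fixes a vertex.

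The same argument applies to $f_*^{-1}$. Distinct vertex groups intersect trivially. So $f_*$ pairs the irreducible summands $E$ of $A$ with the irreducible summands $E'$ of $A'$, and induces isomorphisms $\pi_1E\to\pi_1E'$. The numbers of summands $S^1\times S^2$ then agree as well.

Suppose that $E$ has boundary. Its boundary subgroups are non-trivial, so $f(\partial E)=\partial E'$. On each boundary component, $f$ agrees with the isomorphism $\pi_1E\to\pi_1E'$ up to conjugation in $\pi_1E'$. As $E'$ is aspherical, $f|_{\partial E}$ extends to a map inducing this isomorphism. By (W), it extends to a homeomorphism, which necessarily preserves orientation.

Suppose that $E$ is closed. Then (R) gives a homeomorphism $E\to E'$, and we check that it preserves orientation. The group $H_3(\pi_1M)$ is freely generated by the fundamental classes of the aspherical summands of $M$, and the image of $[M]$ is their sum. The same holds for $N$. The isomorphism $f_*=F_*$ matches these generators up to sign. Since $\deg F=1$, all the signs are positive.

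The connected sum of these orientation-preserving homeomorphisms is the required extension. Gluing along $\Sigma$, we obtain a homeomorphism $h:M\to N$ that takes each piece to the corresponding one.

\underline{Cost of $h$.} Each component of $N-S$ lies either inside or outside each $W_a$. Hence $\s$ maps it into an interval $(a-\eta,a+4\eta)$ with $a\in3\eta\bz$. Let $x\notin Z$ lie in the corresponding component of $M-\Sigma$. Then $\s(h(x))$ and $\s(f(x))$ belong to this interval.

Either $F(x)=f(x)$, or $\s(F(x))$ and $\s(f(x))$ belong to one interval $(a'-\eta,a'+\eta)$ with $a'\in3\eta\bz$. In both cases $\s(F(x))\in(a-\eta,a+4\eta)$. By continuity, $|\s h-\p|\le5\eta+1\le6\eta$ everywhere.
\qed\end{pf}

\begin{cor}\label{cor}
Under the hypotheses of Th.~\ref{three}, the following statements hold.
\begin{enumerate}
\item $d_{HT}(\p_n,\s)\to0$ if and only if $\delta(\p_n,\s)\to0$. In particular, the two pseudo-distances vanish on the same pairs.
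\item If $\s$ is a Morse function whose regular level surfaces have total genus at most $g$, then $\delta\le6C(1+g)\,d_{HT}$.
\item If $\s$ is $L$-Lipschitz for a Riemannian metric on $N$, then
$$\delta\le C_N\left(d_{HT}+L^{3/4}d_{HT}^{1/4}\right),$$
where $C_N$ depends only on the Riemannian manifold $N$.
\end{enumerate}
\end{cor}

\begin{pf}
Statement (1) follows from Th.~\ref{three}, Prop.~\ref{stab} and Rem.~\ref{finite}. In case (2), lower level sets at regular values are cuts, so $g_\s(\eta)\le g$ for all $\eta$. In case (3), $N$ has triangulations of mesh $r$ with $O(1+r^{-3})$ simplices, so $g_\s(\eta)=O(1+(L/\eta)^3)$. If $d_{HT}>0$, take for $\eta$ a sufficiently large multiple of $d_{HT}+L^{3/4}d_{HT}^{1/4}$. If $d_{HT}=0$, use (1).
\qed\end{pf}

\begin{rem}{\em
Even statement (1) fails if torsion is allowed, and it fails for simply connected topological $4$-manifolds. Let $X$ and $X'$ be the lens spaces $L(7,1)$ and $L(7,2)$, or the complex projective plane and Freedman's manifold of the same homotopy type \cite{Fr}. They are not homeomorphic. However, after removing a ball from each, the remainders $X_0$ and $X'_0$ are homotopy equivalent relative to the boundary sphere.

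Let $M=X_0\cup(S^{n-1}\times[0,1])\cup X'_0$, where $n$ is the dimension. Let $\p$ equal $0$, the coordinate $t\in[0,1]$, and $1$ on the three parts, and put $\s=1-\p$. Reversing the neck and exchanging its two ends by the homotopy equivalences shows that $d_{HT}(\p,\s)=0$.

A homeomorphism of cost less than $1$ would embed $X_0$ in $\{\p>0\}$, which is $X'$ minus a point. Then $X'$ would be the connected sum of $X$ and a homotopy sphere, and hence homeomorphic to $X$. So $\delta(\p,\s)=1$.}
\end{rem}

\section{Comparison with earlier results}

For $k=1$, an $\epsilon$-interleaving of size groupoids interleaves the $0$-dimensional homology of the lower level sets. By algebraic stability \cite{CCGGO}, $d_I$ is therefore at least the matching distance of \cite{DFL}. The bound in \cite{FM} comes from comparing a size homotopy group of one pair with subquotients of shifted size homotopy groups of the other. An interleaving yields the same comparison.

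The optimality theorem of \cite{DFL}, like the universality theorems of \cite{Le,BL}, compares a distance with the other stable distances defined on the same invariants. Th.~\ref{surf} gives a different kind of optimality. On orientable surfaces, {\em every} lower bound for $\delta$, whatever information it uses, is at most $Ck^2d_I$. The inequality $d_{HT}\le\delta$ is due to Frosini, Landi and M\'emoli \cite{FLM}. What we add is the converse.

The closest quantitative results on surfaces concern real-valued functions. Di Fabio and Landi \cite{DL} identified $\delta$ with an edit distance between Reeb graphs for simple Morse functions. Bauer, Bjerkevik and Fluhr \cite{BBF} proved that the interleaving distance and the universal distance between Reeb graphs are bi-Lipschitz equivalent. Both works depend on the quotient space being a graph. For vector-valued functions, Youngs \cite{Yo} characterized the pairs of surfaces at Fr\'echet distance zero. Th.~\ref{surf} may be seen as a quantitative counterpart of his theorem.

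In geometric topology, small homotopy equivalences were approximated by homeomorphisms by Chapman and Ferry \cite{CF} in high dimensions, and by Jakobsche \cite{Ja2,Ja3} in dimensions two and three. In those theorems smallness is measured in the target manifold itself, which is locally Euclidean. Here it is measured only through a continuous function, whose level sets may have arbitrarily complicated topology.

Several of our tools are borrowed. The moves in Prop.~\ref{split} are those of Waldhausen \cite{Wa} and the binding ties of Stallings \cite{St}. Splitting theorems without control were proved by Hendriks and Laudenbach \cite{HL}, and proper homotopy equivalences of end-irreducible $3$-manifolds were treated by Brown and Tucker \cite{BT}. Growing connected clusters in rounds from well-separated families, as in Lemma~\ref{tri}, is an idea used in connected clustering \cite{Dr}.

\section{Conclusions}

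On closed orientable surfaces, the natural pseudo-distance between arbitrary continuous $\br^k$-valued functions is bi-Lipschitz equivalent to a distance between their size groupoids. This answers, for surfaces, the question raised at the end of \cite{DFL}, with interleavings in the role of matchings between cornerpoints. On closed orientable $3$-manifolds with torsion-free fundamental group, the persistent homotopy type of $(\p,-\p)$ determines a real-valued function $\p$ up to natural pseudo-distance zero, and does so continuously.

We have not proved a linear bound in dimension three with a constant independent of the functions. The genus enters only through the search for a surface that stays incompressible in a thicker slab, and we do not know whether this dependence can be removed. Vector-valued functions on $3$-manifolds and non-orientable manifolds are not covered, and we do not know whether the factor $k^2$ in Th.~\ref{surf} is needed. Finally, our results identify the information that determines $\delta$, but do not provide an efficient algorithm for $d_I$ or $d_{HT}$.

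\end{document}
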